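\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{Lconj}[Lthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Aut}{Aut}

\title{Nowhere vanishing 1-forms in relative dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J10. Secondary: 14D06, 14K05.}

\begin{document}

\begin{abstract}
Hao conjectured that a morphism $X \to A$ to a simple abelian variety is smooth as soon as some $1$-form on $A$ pulls back to a form without zeros. Church proved this for $4$-folds and described all such morphisms. This note gives a short proof of Church's theorem that does not use the classification of $4$-fold contractions. The proof works whenever $\dim X \le \dim A + 2$.
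\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Popa and Schnell \cite{PS14}, a smooth projective variety carrying a $1$-form without zeros is not of general type. Later work traces such forms to smooth maps onto abelian varieties: see \cite{HS21} for $3$-folds, \cite{Chu24,HWZ24} for varieties with a good minimal model, and \cite{Pie26} for a K\"ahler analogue. In general one must modify the variety birationally to find the smooth map. Hao predicted that no modification is needed over a simple abelian variety.

\begin{Lconj}[{\cite[Conjecture 1.5]{Hao24}}]\label{conj}
A morphism $f : X \to A$ from a smooth projective variety to a simple abelian variety is smooth if and only if $f^*\omega$ has no zeros for some $\omega \in H^0(A,\Omega^1_A)$.
\end{Lconj}

The main theorem of Church's paper \cite{Chu25} establishes this for $4$-folds, together with a classification. It is the case $\dim X = 4$ of the following statement, in which (1), (2), (3) correspond to $\dim A = 2$, $\dim A = 3$, $\dim A \ge 4$.

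\begin{Lthm}\label{thm:main}
Let $X$ be a smooth projective variety, $A$ a simple abelian variety, and $f : X \to A$ a morphism. Put $r = \dim X - \dim A$, and assume $r \le 2$ or $\dim A = 1$; this is automatic if $\dim X \le 4$. Then $f$ is smooth if and only if $f^*\omega$ has no zeros for some $\omega \in H^0(A,\Omega_A^1)$. In that case:
\begin{enumerate}
\item If $r = 2$, then $X$ is obtained from a smooth projective family $X^{\min} \to A$ by successively blowing up centers \'etale over $A$, where $X^{\min}$ is one of the following:
\begin{enumerate}
\item a variety $Z \times^G A'$ with nef canonical class, for an isogeny $A' \to A$ and a subgroup $G$ of its kernel acting on a smooth projective surface $Z$;
\item a conic bundle over a smooth isotrivial family of curves $Y \to A'$, for an isogeny $A' \to A$;
\item a smooth family of del Pezzo surfaces over $A'$, for an isogeny $A' \to A$.
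\end{enumerate}
\item If $r = 1$, then the Stein factorization of $f$ consists of a smooth isotrivial family of curves followed by an isogeny.
\item If $r \le 0$, then $f$ is an isogeny of abelian varieties.
\end{enumerate}
\end{Lthm}

The extension to $r = 2$ in all dimensions appears to be new. Other partial results on Conjecture~\ref{conj}, including the case of fibers with isolated singularities, can be found in \cite{DHLW26}. The same tools recover the second theorem of \cite{Chu25}.

\begin{Lthm}\label{thm:noelliptic}
Let $\omega$ be a $1$-form without zeros on a smooth projective $4$-fold $X$ whose Albanese variety contains no elliptic curve. Then $X$ is obtained from a smooth projective family over a nonzero abelian variety by successively blowing up smooth surfaces on which the form induced by $\omega$ has no zeros.
\end{Lthm}

The proof in \cite{Chu25} begins by examining each type of extremal contraction of a $4$-fold, using results of Kawamata, Kachi, Andreatta--Wi\'sniewski and Takagi. It then treats the outcomes of the minimal model program with the $3$-fold classification of \cite{HS21}, Chern number computations on conic bundles, Fujita's study of degenerate del Pezzo surfaces, and the structure theorem of \cite{Chu24}.

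We also run the minimal model program, but use none of these results. The simplification comes from showing \emph{first} that the fibers of $f$, after Stein factorization, are integral and all have the same cohomology (\S\ref{sec:fibers}). For $r=2$, an extremal contraction then either contracts every fiber of $f$ or has only fibers of dimension at most one (\S\ref{sec:contractions}). Conic bundles are handled by an Euler characteristic count, and del Pezzo fibrations by the identity $c_1c_{n-1} = 0$ (\S\ref{sec:mori}). On a minimal model we construct a vector field from a harmonic form (\S\ref{sec:minimal}). This last step uses the Popa--Schnell theorem and a known case of abundance, on which the original proof also depends.

The constancy of the cohomology of the fibers is due to Dutta, Hao and Liu \cite{DHL24} with complex coefficients and to Schreieder and Yang \cite{SY22} with integer coefficients; we include a short proof. It does not by itself imply smoothness, even for families of surfaces \cite{CK26,CKSW26}.

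\medskip
\textbf{Conventions.} Varieties are integral and defined over $\CC$, and simple abelian varieties are nonzero. A connected finite \'etale cover of an abelian variety is regarded as an isogeny by choosing an origin. Fibers are scheme-theoretic, and $e$ denotes the topological Euler characteristic. We write $Z \times^G A'$ for the quotient of $Z \times A'$ by the antidiagonal action of $G$.

\section{Integrality of the fibers}\label{sec:fibers}

Let $\cF$ be a bounded, algebraically constructible complex with coefficients in $\Z$ or $\Q$ on a smooth projective variety $M$. We use three standard properties of its singular support $\MS(\cF) \subset T^*M$; see \cite[Theorem 8.5.5, Propositions 5.4.5 and 5.4.4]{KS90}.
\begin{enumerate}
\item[(S1)] $\MS(\cF)$ is a finite union of conormal varieties $T^*_WM$ of subvarieties $W \subset M$. In particular, each of its components has dimension $\dim M$.
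\item[(S2)] $\MS(\cF)$ lies in the zero section if and only if the cohomology sheaves of $\cF$ are locally constant.
\item[(S3)] If $f : M \to N$ is a morphism of smooth projective varieties, then
\[ \MS(Rf_*\cF) \subset \{ (f(x),\xi) : (x, \xi \circ df_x) \in \MS(\cF) \}. \]
\end{enumerate}

Let $f : X \to A$ be a morphism from a smooth projective variety to an abelian variety. Put $V = H^0(A,\Omega^1_A)$, so that $T^*A = A \times V$, and consider the Zariski closed subset
\[ \Sigma_f = \{ (f(x),\xi) \in A \times V : f^*\xi \text{ vanishes at } x \}. \]
By (S2) and (S3), it contains $\MS(Rf_*\Z)$ and $\MS(Rf_*\Q)$.

\begin{defn}
The morphism $f$ is a \emph{homology fiber bundle} if all the sheaves $R^if_*\Z$ are locally constant on $A$.
\end{defn}

\begin{prop}\label{prop:bundle}
Suppose that $A$ is simple and $f^*\omega$ has no zeros for some $\omega \in V$. Then:
\begin{enumerate}
\item for each nonzero $\xi \in V$, the zeros of $f^*\xi$ lie in finitely many fibers of $f$;
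\item the set of critical values of $f$ has codimension at least $2$ in $A$;
\item $f$ is a homology fiber bundle.
\end{enumerate}
\end{prop}

\begin{proof}
If (1) fails, then $\xi$ pulls back to zero under a nonconstant map $C \to A$ from a smooth projective curve. Since $A$ is simple, the Jacobian of $C$ surjects onto $A$, and so $\xi = 0$.

Let $\Sigma^\circ$ be the complement of the zero section in $\Sigma_f$. By (1), the projection $\Sigma^\circ \to V$ has finite fibers. It is not dominant, because the image of $\Sigma_f$ is closed and misses $\omega$. Thus $\dim \Sigma^\circ \le \dim A - 1$. The set of critical values is the image of $\Sigma^\circ$ in $A$, and $\Sigma^\circ$ is stable under scaling $\xi$, which gives (2). By (S1), the same bound forces $\MS(Rf_*\Z)$ into the zero section, and (S2) gives (3).
\end{proof}

The next lemma is elementary; compare \cite{FK12}.

\begin{lemma}\label{lem:integral}
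Let $f : X \to A$ be a homology fiber bundle, with Stein factorization $X \to A' \to A$. Then $A' \to A$ is an isogeny, and $X \to A'$ is a flat homology fiber bundle with integral fibers. If $r = \dim X - \dim A \le 1$, then $f$ is smooth.
\end{lemma}

\begin{proof}
Since $f_*\Z$ is locally constant, all fibers of the finite map $A' \to A$ have the same cardinality. As $A$ is smooth, this map is surjective and \'etale. Locally on $A$, the sheaf $R^if_*\Z$ is the direct sum of the corresponding sheaves on the sheets of $A'$, so these are locally constant too. We may therefore assume $A' = A$.

Let $U$ be a ball around a point $a \in A$. The restrictions $H^i(f^{-1}(U),\Z) \to H^i(X_b,\Z)$ are isomorphisms for all $b \in U$. Hence $X_a$ has the cohomology of a smooth connected projective $r$-fold. Every component of $X_a$ has dimension at least $r$, and the top cohomology of a projective scheme is free on its components of maximal dimension. So $X_a$ is irreducible of dimension $r$. It follows that $f$ is flat with Cohen--Macaulay fibers.

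Choose a class in $H^{2r}(f^{-1}(U),\Z)$ of degree $1$ on a smooth fiber. It also has degree $1$ on the homologous cycle $[X_a] = m[(X_a)_{\mathrm{red}}]$, so $m = 1$. Thus $X_a$ is generically reduced, and being Cohen--Macaulay it is reduced.

For $r = 0$ this proves smoothness. For $r = 1$, let $p$ be the genus of a smooth fiber. Then $X_a$ has arithmetic genus $p$ and geometric genus $p - \delta$, with $\delta = 0$ only if $X_a$ is smooth. If $n_x$ is the number of branches at $x \in X_a$, then
\[ 2p = b_1(X_a) = 2(p-\delta) + \sum_x (n_x - 1) \le 2(p - \delta) + \delta. \]
Hence $\delta = 0$.
\end{proof}

\section{Extremal contractions}\label{sec:contractions}

An \emph{extremal contraction} $\pi : X \to Y$ of a smooth projective variety is the contraction of a $K_X$-negative extremal ray. One exists whenever $K_X$ is not nef. The ray is spanned by a rational curve, so every morphism from $X$ to an abelian variety factors through $\pi$. We need only one structural result, due to Ando.

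\begin{thm}[{\cite{And85}; see \cite[Theorem 4.1]{AW97}}]\label{thm:ando}
If all fibers of an extremal contraction $\pi : X \to Y$ have dimension at most $1$, then $Y$ is smooth, and $\pi$ is either a flat conic bundle or the blowup of a smooth subvariety of codimension $2$.
\end{thm}

\begin{lemma}\label{lem:dichotomy}
Let $f : X \to A$ be a flat morphism to an abelian variety whose fibers are integral surfaces, and let $\pi : X \to Y$ be an extremal contraction. Then either all fibers of $\pi$ have dimension at most $1$, or $\pi$ contracts every fiber of $f$ to a point and $-K_X$ is $f$-ample.
\end{lemma}

\begin{proof}
A fiber of $\pi$ of dimension at least $2$ lies in some $X_a$, so by irreducibility $\pi$ contracts $X_a$ to a point. Take ample divisors $H_X$ on $X$ and $H_Y$ on $Y$. A fiber $X_b$ is contracted to a point if and only if $\pi^*H_Y \cdot H_X \cdot X_b = 0$, and this number does not depend on $b$. Finally, $-K_X$ is ample on the fibers of $\pi$.
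\end{proof}

We also need the following observation, a version of which appears in \cite[\S2]{Chu25}.

\begin{lemma}\label{lem:blowup}
Let $\pi : X \to Y$ be the blowup of a smooth variety along a smooth subvariety $S$ of codimension $2$, and let $\omega$ be a $1$-form on $Y$. If $\pi^*\omega$ has no zeros, then neither $\omega$ nor $\omega|_S \in H^0(S,\Omega^1_S)$ has a zero.
\end{lemma}

\begin{proof}
The claim about $\omega$ is clear. If $\omega$ kills $T_yS$, then it also kills a line $\ell$ in the plane $T_yY/T_yS$. At the point $[\ell] \in \pi^{-1}(y)$, the image of $d\pi$ is the preimage of $\ell$ in $T_yY$. So $\pi^*\omega$ vanishes there.
\end{proof}

\section{Mori fiber spaces}\label{sec:mori}

\subsection{Conic bundles}

Analytically locally, a flat conic bundle over a smooth curve with coordinate $t$ is given by $x^2 + t^jy^2 + t^kz^2 = 0$, where $0 \le j \le k \le \infty$ and $t^\infty = 0$. This surface is smooth if and only if $j + k \le 1$. Thus the total space is smooth if and only if the discriminant has only simple zeros, and then every singular conic is a pair of distinct lines.

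\begin{prop}\label{prop:conic}
Let $f : X \to A$ be a homology fiber bundle that factors as a flat conic bundle $\pi : X \to Y$ followed by a smooth family of connected projective curves $h : Y \to A$. If $f$ is not smooth, then its critical values contain a divisor, and the fibers of $h$ have genus at most $1$.
\end{prop}

\begin{proof}
Let $\Delta \subset Y$ be the discriminant divisor and put $d = \Delta \cdot Y_a \ge 0$. Let $R_a \subset Y_a$ be the locus over which the conic is a pair of distinct lines. Such a pair has Euler characteristic $3$, while smooth conics and double lines have Euler characteristic $2$. Therefore
\[ e(X_a) = 2e(Y_a) + e(R_a). \]
So $e(R_a)$ does not depend on $a$. Evaluating it at a smooth fiber gives $e(R_a) = d$ for all $a$.

If $Y_a \not\subset \Delta$, the discriminant has degree $d$ on $Y_a$ and vanishes at the $d$ points of $R_a$. Its zeros are then simple, and $X_a$ is smooth.

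Hence, if $X_a$ is singular, then $Y_a \subset \Delta$. By Lemma~\ref{lem:integral}, $X_a$ is integral. As it is reduced, $R_a$ is open and dense in $Y_a$. As it is irreducible, the \'etale double cover of $R_a$ parametrizing the lines is connected. So the curve $R_a$ is not simply connected, and $e(R_a) \le 0$. We conclude that $d = e(R_a) = 0$, and in particular $Y_a$ has genus at most $1$. Since $d = 0$, the nonempty divisor $\Delta$ is a union of fibers of $h$. Thus $h(\Delta)$ is a divisor, and every fiber of $f$ over it is singular.
\end{proof}

\subsection{del Pezzo fibrations}

Let $X$ be a smooth projective $n$-fold with a $1$-form without zeros. Wedging with this form makes each complex $H^q(X,\Omega_X^\bullet)$ exact \cite[Proposition 3.4]{GL87}. By Hodge symmetry, $\chi(\Omega_X^p) = 0$ for all $p$. Also $c_n(X) = 0$. The formula of Libgober and Wood \cite{LW90},
\[ \sum_{p=2}^n (-1)^p \binom{p}{2} \chi(\Omega^p_X) = \frac{n(3n-5)}{24}\, c_n + \frac{1}{12}\, c_1c_{n-1}, \]
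therefore gives
\begin{equation}\label{eq:chern}
K_X \cdot c_{n-1}(\Omega^1_X) = 0.
\end{equation}
For $n = 4$ this is one of the relations that \cite[\S4]{Chu25} applies to conic bundles. We apply it instead to the critical locus of $f$.

\begin{prop}\label{prop:delpezzo}
In the situation of Proposition~\ref{prop:bundle}, suppose that the fibers of $f$ are integral surfaces and $-K_X$ is $f$-ample. Then $f$ is smooth.
\end{prop}

\begin{proof}
Otherwise $f^*\xi$ has a zero for some nonzero $\xi \in V$, which cannot be a multiple of $\omega$. Let $n = \dim X$. The form $f^*\xi$ defines a section of the vector bundle $\Omega^1_X/\cO_X f^*\omega$ of rank $n-1$. The zero scheme $C$ of this section is nonempty, and as a set it is the union of the zero loci of the forms $f^*(\xi - \lambda\omega)$ with $\lambda \in \CC$.

Only finitely many $\lambda$ contribute, because the forms whose pullback has a zero make up a Zariski closed subset of $\PP(V)$ missing $[\omega]$. By Proposition~\ref{prop:bundle}(1), $C$ lies in finitely many fibers of $f$. It consists of singular points of these integral surfaces, so $\dim C \le 1$. Thus $C$ has the expected dimension, and $c_{n-1}(\Omega_X^1) = [C]$ is a nonzero effective $1$-cycle contracted by $f$. Then $K_X \cdot [C] < 0$, contradicting \eqref{eq:chern}.
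\end{proof}

\section{Minimal models}\label{sec:minimal}

We quote two theorems. For $4$-folds, the second is due to Fujino \cite{Fuj10}.

\begin{thm}[{\cite[Theorem 2.1]{PS14}}]\label{thm:PS}
Let $f : X \to B$ be a morphism from a smooth projective variety to an abelian variety. If $H^0(X, K_X^{\otimes d} \otimes f^*L^{-1}) \neq 0$ for some $d \ge 1$ and some ample line bundle $L$ on $B$, then every $1$-form pulled back from $B$ has a zero.
\end{thm}

\begin{thm}[{\cite[Theorem 4.5 and Proposition 2.4]{Lai11}}]\label{thm:lai}
Let $X$ be a smooth projective variety whose Albanese map has general fiber of dimension at most $3$. If $K_X$ is nef, then it is semiample.
\end{thm}

The following result is due to Church \cite{Chu24} and to Hao, Wang and Zhang \cite{HWZ24}. We give a direct proof. It borrows the Bochner argument behind Enoki's injectivity theorem \cite{Eno93} and the hard Lefschetz theorem for semipositive line bundles (see \cite{DPS01}).

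\begin{prop}\label{prop:minimal}
Let $f : X \to B$ be a morphism from a smooth projective variety with $K_X$ semiample to an abelian variety. Suppose that some $1$-form pulled back from $B$ has no zeros. Then there are a nonzero quotient $B \to A$, an isogeny $A' \to A$ with kernel $G$, and an isomorphism $X \cong Z \times^G A'$ over $A$, where $Z$ is the fiber over $0$. Both $Z$ and the map $X \to A$ are smooth. If $B$ is simple, one can take $A = B$.
\end{prop}

\begin{proof}
Write $K_X^{\otimes m} = \varphi^*H$, where $m \ge 2$, the morphism $\varphi : X \to T$ is surjective with connected fibers, and $H$ is very ample. Let $F$ be a general fiber of $\varphi$ and $L$ an ample line bundle on $B$. If $f(F)$ were a point, then $\varphi_*f^*L^{-1}$ would be nonzero, and its twist by a large power of $H$ would have a nonzero section. This contradicts Theorem~\ref{thm:PS}. So some $1$-form $\alpha$ pulled back from $B$ is nonzero on $F$.

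\emph{Step 1: there is a holomorphic vector field $v$ on $X$ with $\alpha(v) \neq 0$.}
Let $n = \dim X$. Fix a K\"ahler form $\kappa$ on $X$ and, using $\varphi$, a smooth metric on $K_X$ with curvature form $\Theta \ge 0$. For $j \ge 1$, a $K_X^{\otimes j}$-valued $(n,1)$-form can be written uniquely as $u = \kappa \wedge \beta$ with $\beta$ of type $(n-1,0)$. The Bochner--Kodaira--Nakano identity \cite[Chapter VII, \S1]{Dem12} reads
\[ \|\bar\partial u\|^2 + \|\bar\partial^* u\|^2 = \|\bar\partial\beta\|^2 + j\int_X \langle \Theta \wedge \beta, u\rangle \, dV, \]
and the integrand is nonnegative. Hence $u$ is harmonic if and only if $\beta$ is holomorphic and $\langle \Theta\wedge\beta,u\rangle$ vanishes identically. Both conditions persist when $u$ is multiplied by a holomorphic section of $K_X^{\otimes m}$.

Regard $s \in H^0(X,K_X^{\otimes m})$ as a $K_X^{\otimes (m-1)}$-valued $n$-form, and let $u_s$ be the harmonic representative of $[\bar\alpha \wedge s] \in H^1(X,K_X^{\otimes m})$. For two such sections $s$ and $t$, the forms $tu_s$ and $su_t$ are harmonic and cohomologous, hence equal. Since $K_X^{\otimes m}$ is globally generated, the quotients $u_s/s$ glue to a smooth $(0,1)$-form on $X$. Write this form as $\iota_v\kappa$ for a smooth vector field $v$ of type $(1,0)$. Contracting the identity $\kappa \wedge s = 0$ with $v$ gives
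\[ u_s = \iota_v\kappa \wedge s = -\kappa \wedge \iota_v s. \]
So $\iota_vs$ is holomorphic for every $s$, and therefore $v$ is holomorphic.

Now choose $s$ without zeros on $F$. It trivializes $K_X^{\otimes m}|_F$, and $[\bar\alpha \wedge s]$ restricts to $[\bar\alpha|_F] \in H^1(F,\cO_F)$, which is nonzero by Hodge theory. Thus $u_s \ne 0$. Since $u_s$ is the harmonic projection of $\bar\alpha \wedge s$,
\[ 0 \ne \|u_s\|^2 = \int_X \langle \iota_v\kappa \wedge s, \bar\alpha \wedge s\rangle\, dV = \sqrt{-1}\int_X \alpha(v)\,|s|^2\, dV. \]
Hence $\alpha(v) \neq 0$.

\emph{Step 2: the splitting.}
As $X$ is not uniruled, $\Aut^0(X)$ contains neither $\mathbb{G}_a$ nor $\mathbb{G}_m$. It is therefore an abelian variety by Chevalley's theorem. By the rigidity lemma, $f(\sigma x) = f(x) + \tau(\sigma)$ for a homomorphism $\tau : \Aut^0(X) \to B$, and $\tau \neq 0$ by Step 1. Poincar\'e reducibility gives a nonzero abelian subvariety $A' \subset \Aut^0(X)$ and a quotient $B \to A$ such that $A' \to B \to A$ is an isogeny. If $B$ is simple, then $\tau$ is surjective and we take $A = B$. The map
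\[ Z \times A' \to X \times_A A', \qquad (z,\sigma) \mapsto (\sigma z,\sigma) \]
has inverse $(x,\sigma) \mapsto (\sigma^{-1}x,\sigma)$. So $Z$ and $X \to A$ are smooth, and dividing by $G$ gives $X \cong Z \times^G A'$.
\end{proof}

\section{Main results}

\subsection{Maps to simple abelian varieties}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ is smooth, every nonzero $1$-form on $A$ pulls back to a form without zeros. If $\dim A = 1$, the converse is immediate. So assume that $r \le 2$ and $f^*\omega$ has no zeros. By Proposition~\ref{prop:bundle} and Lemma~\ref{lem:integral}, after replacing $A$ by the isogenous variety in the Stein factorization, $f$ is a flat homology fiber bundle with integral fibers. In particular $r \ge 0$.

If $r \le 1$, then $f$ is smooth by Lemma~\ref{lem:integral}. For $r = 0$ this gives (3). For $r = 1$, the period map sends the universal cover of $A$ to a bounded domain, so it is constant. The Torelli theorem then gives (2).

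For $r = 2$ we use induction on the Picard number of $X$. If $K_X$ is nef, it is semiample by Theorem~\ref{thm:lai}, and Proposition~\ref{prop:minimal} shows that $f$ is smooth and of type (1a). Otherwise, let $\pi : X \to Y$ be an extremal contraction and write $f = h \circ \pi$. Lemma~\ref{lem:dichotomy} and Theorem~\ref{thm:ando} leave three possibilities.
\begin{enumerate}
\item[(i)] $-K_X$ is $f$-ample. Then $f$ is smooth by Proposition~\ref{prop:delpezzo}, and it is of type (1c).
\item[(ii)] $Y$ is smooth and $\pi$ is a conic bundle. Since $h^*\omega$ has no zeros, $h$ is a smooth isotrivial family of curves by the case $r = 1$. By Propositions~\ref{prop:conic} and \ref{prop:bundle}(2), $f$ is smooth, and it is of type (1b).
\item[(iii)] $Y$ is smooth and $\pi$ is the blowup of a smooth subvariety $S$ with $\dim S = \dim A$. By Lemma~\ref{lem:blowup}, $\omega$ pulls back to forms without zeros on $Y$ and on $S$. By induction, $h$ is smooth and satisfies (1). By the case $r = 0$, $S$ is \'etale over $A$. Blowing up a smooth family along a center \'etale over the base gives a smooth family, so $f$ is smooth and satisfies (1). \qedhere
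\end{enumerate}
\end{proof}

\subsection{Albanese varieties without elliptic curves}

This subsection is not needed for Theorem~\ref{thm:main}. When the abelian variety is not simple, the following known fact (see \cite[\S3]{DHL24}) replaces Proposition~\ref{prop:bundle}.

\begin{lemma}\label{lem:gauss}
Let $f : X \to B$ be a morphism from a smooth projective variety to an abelian variety, and suppose that $f^*\omega$ has no zeros for some $1$-form $\omega$ on $B$. Then every subvariety $W \subset B$ with $T^*_WB \subset \Sigma_f$ is invariant under translation by a nonzero abelian subvariety. This applies in particular to $W = f(X)$.
\end{lemma}

\begin{proof}
The projection $\gamma : T_W^*B \to H^0(B,\Omega^1_B)$ is proper and misses $\omega$, so its general fiber has positive dimension. Since $T_W^*B$ is Lagrangian, the kernel of $d\gamma$ at a general point $(b,\xi)$ is the annihilator of the tangent space at $\xi$ to the image of $\gamma$. This does not depend on $b$. So the components of a general fiber are translates of nonzero abelian subvarieties, and such translates inside $W$ cover a dense open subset of $W$. There are only countably many abelian subvarieties $B' \neq 0$, so one of the closed sets $\{b \in W : b + B' \subset W\}$ equals $W$. Finally, conormal vectors to $f(X)$ at its smooth points pull back to zero, and $\Sigma_f$ is closed.
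\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noelliptic}]
Let $\alb : X \to B = \Alb_X$ be the Albanese map. If $B$ is simple, apply Theorem~\ref{thm:main}. If $K_X$ is nef, apply Theorem~\ref{thm:lai} and Proposition~\ref{prop:minimal}. So assume that $B$ is not simple, and let $\pi : X \to Y$ be an extremal contraction. If $\pi$ is the blowup of a smooth surface in a smooth $4$-fold, we conclude by Lemma~\ref{lem:blowup} and induction on the Picard number. We show that in every other case $X$ itself is smooth over a nonzero abelian variety.

By Lemma~\ref{lem:gauss}, $\alb(X)$ is invariant under a nonzero abelian subvariety $B_0$, and $\dim B_0 \ge 2$ by hypothesis. Now $\alb(X)$ generates $B$, and an abelian variety of dimension at most $3$ without elliptic curves is simple. This leaves two cases.

\emph{Case 1: $\dim \alb(X) = 4$.}
By the decomposition theorem \cite{BBD82}, $R\alb_*\Q$ is a direct sum of shifted intersection complexes. Consider a summand with support $W$, generically a local system in degree $k$. Its singular support contains $T_W^*B$, so $\dim W \ge 2$ by Lemma~\ref{lem:gauss}. Its stalks vanish in degrees $\ge k + \dim W$. If $\dim W \ge 3$, the fiber of $\alb$ over a general point of $W$ is finite, so $k = 0$. If $\dim W = 2$, that fiber has dimension at most $1$, so $k \le 2$. Hence $R^4\alb_*\Q = 0$, and all fibers of $\alb$ have dimension at most $1$. The same then holds for $\pi$, which is birational. By Theorem~\ref{thm:ando}, it is a blowup as above.

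\emph{Case 2: $\dim B_0 = 2$ and $C = \alb(X)/B_0$ is a curve.}
The surface $B_0$ is simple, and $B/B_0$ contains no elliptic curve. So $C$ has geometric genus at least $2$, and $B_0$ is the only nonzero abelian subvariety with a translate in $\alb(X)$. By (S1) and Lemma~\ref{lem:gauss}, every covector in $\MS(R\alb_*\Z)$ annihilates $T_0B_0$. Choose a quotient $B \to A$ that restricts to an isogeny on $B_0$. By (S3) and (S2), the composite $f : X \to A$ is a homology fiber bundle. After Stein factorization, we may assume that it is flat with integral fibers.

Since $\dim Y \ge \dim \alb(X) = 3$, Lemma~\ref{lem:dichotomy} and Theorem~\ref{thm:ando} show that $Y$ is smooth and that $\pi$ is a blowup as above or a conic bundle. In the second case, the argument of the previous paragraph applies equally to $Y \to B$. So $h : Y \to A$ is a homology fiber bundle, and it is smooth by Lemma~\ref{lem:integral}. Its fibers have genus at least $2$ because $Y \to C \times A$ is surjective. Proposition~\ref{prop:conic} now shows that $f$ is smooth.
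\end{proof}

\begin{thebibliography}{DHLW26}

\bibitem[And85]{And85} T. Ando, \emph{On extremal rays of the higher dimensional varieties}, Invent. Math. \textbf{81} (1985), 347--357.

\bibitem[AW97]{AW97} M. Andreatta and J. A. Wi\'sniewski, \emph{A view on contractions of higher dimensional varieties}, Algebraic Geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 1, Amer. Math. Soc., 1997.

\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Chu24]{Chu24} B. Church, \emph{Nowhere vanishing $1$-forms on varieties admitting a good minimal model}, arXiv:2410.22753.

\bibitem[Chu25]{Chu25} B. Church, \emph{Nowhere vanishing $1$-forms on $4$-folds}, arXiv:2504.19006.

\bibitem[CK26]{CK26} M. Corr\^ea and J. Koll\'ar, \emph{Homology fiber bundles of varieties, that are not topological fiber bundles}, arXiv:2607.05603.

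\bibitem[CKSW26]{CKSW26} M. Corr\^ea, J. Koll\'ar, S. Schreieder, and B. Wang, \emph{Invisible singularities in complex algebraic geometry}, arXiv:2608.10973.

\bibitem[Dem12]{Dem12} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DHL24]{DHL24} Y. Dutta, F. Hao, and Y. Liu, \emph{Generic vanishing, $1$-forms, and topology of Albanese maps}, Math. Z. (2024); arXiv:2104.07074.

\bibitem[DHLW26]{DHLW26} J. Du, F. Hao, H. Li, and Z. Wang, \emph{Geometry of holomorphic one-forms on smooth projective varieties}, arXiv:2606.08185.

\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell, and M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 689--741.

\bibitem[Eno93]{Eno93} I. Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, Einstein Metrics and Yang--Mills Connections, Dekker, 1993, 59--68.

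\bibitem[FK12]{FK12} J. Fern\'andez de Bobadilla and J. Koll\'ar, \emph{Homotopically trivial deformations}, J. Singul. \textbf{5} (2012), 85--93.

\bibitem[Fuj10]{Fuj10} O. Fujino, \emph{Finite generation of the log canonical ring in dimension four}, Kyoto J. Math. \textbf{50} (2010), 671--684.

\bibitem[GL87]{GL87} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[Hao24]{Hao24} F. Hao, \emph{Nowhere vanishing holomorphic one-forms on varieties of Kodaira codimension one}, Int. Math. Res. Not. (2024).

\bibitem[HS21]{HS21} F. Hao and S. Schreieder, \emph{Holomorphic one-forms without zeros on threefolds}, Geom. Topol. \textbf{25} (2021), 409--444.

\bibitem[HWZ24]{HWZ24} F. Hao, Z. Wang, and L. Zhang, \emph{Good minimal models with nowhere vanishing holomorphic $1$-forms}, arXiv:2412.12582.

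\bibitem[KS90]{KS90} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem[Lai11]{Lai11} C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. \textbf{350} (2011), 533--547. Numbering as in arXiv:0912.3012.

\bibitem[LW90]{LW90} A. Libgober and J. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.

\bibitem[Pie26]{Pie26} S. Pietig, \emph{Holomorphic $1$-forms without zeros on K\"ahler manifolds}, arXiv:2610.40097.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. (2) \textbf{179} (2014), 1109--1120.

\bibitem[SY22]{SY22} S. Schreieder and R. Yang, \emph{Zeros of one-forms and homologically trivial fibrations}, arXiv:2210.05697.

\end{thebibliography}

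\end{document}
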